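# Small-scale spectrum of the number density of inertial particles in a rough random flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the second moment of the number density of heavy particles whose Stokes time equals the eddy turnover time at a scale $\ell_*$ in the inertial range. The carrier flow is a three-dimensional incompressible Kraichnan flow with exponent $0<\xi<2$. Crossing of trajectories is retained and no closure is made. We prove that the density spectrum tends to a steady state with the asymptotics $E_n(k)\propto k^{-(8+2\xi)/3}$ for $k\ell_*\gg1$. The prefactor is a universal constant times the flux of a cascade in position–velocity space, and it is bounded above and below uniformly in the integral scale. The concentration is mean-square differentiable if and only if $\xi>1/2$. For the exponent that models Kolmogorov eddies swept past the particles, the law is $k^{-34/9}$.

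## I. Introduction

Heavy particles do not stay uniformly mixed in a turbulent gas, even when the gas is incompressible. The resulting fluctuations of their number density affect the collision rates of droplets and dust grains [1,2]. These fluctuations are measured by the pair correlation function $\Phi(t,R)$ or by its spectrum $E_n(t,k)$.

Our aim is to find these functions at scales below $\ell_*$, the size of the eddies whose turnover time equals the Stokes time $\tau_p$, when $\ell_*$ lies in the inertial range.

Elperin *et al.* [3] treated such particles as a compressible fluid with a modelled velocity field. They obtained a criterion for exponential growth of $\Phi$ in terms of two undetermined compressibility parameters, with $\Phi\propto R^{-\lambda}\sin[\mu\ln(\ell_*/R)]$ near the threshold. Below $\ell_*$, however, trajectories cross and the particle velocity is multivalued [4]. Bec *et al.* [5] included this effect for the Kraichnan flow [6]. Their planar simulations and heuristic arguments indicate that rough flows produce no fractal clusters, and a flat pair correlation is also reported for turbulence [7]. These results do not say how $\Phi$ approaches its value at contact, so they leave the spectrum open. The law $E_n\propto k^{1/3}$ [8] and the fits to simulations in Ref. [9] concern scales above $\ell_*$.

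The closest earlier work is in plasma physics. Adkins and Schekochihin [10] and Nastac *et al.* [11] solved a one-dimensional Vlasov equation with a white-in-time force and found a constant-flux cascade in phase space. Its extension to higher dimensions is phenomenological [12]. We take the cascade picture and the Fourier variables from these papers. For tracers in rough Kraichnan flows, rigorous spectral and regularity bounds are known [13].

Here we derive the exact small-scale asymptotics of $E_n$ for inertial particles in three dimensions. Section II gives the model, a qualitative analysis and the main result. Section III establishes the properties of the cascade. Section IV derives the density spectrum from them. Section V discusses consequences and limitations.

## II. Clustering of particles in a rough flow

### A. Basic equations

The particles obey $\dot{\mathbf x}=\mathbf v$, $\dot{\mathbf v}=[\mathbf u(t,\mathbf x)-\mathbf v]/\tau_p$. The field $\mathbf u$ is Gaussian, with zero mean and

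$$
\langle u_\alpha(t,\mathbf x+\mathbf R)u_\beta(t',\mathbf x)\rangle=D_0\,\delta(t-t')\int_{q>1/L}\frac{P_{\alpha\beta}(\mathbf q)}{q^{3+\xi}}\cos(\mathbf q\cdot\mathbf R)\,d^3q, \tag{2.1}
$$

where $P_{\alpha\beta}=\delta_{\alpha\beta}-\hat q_\alpha\hat q_\beta$ and $0<\xi<2$. We measure time in units of $\tau_p$ and length in units of $\ell_*=(D_0\tau_p)^{1/(2-\xi)}$, and assume $L\ge1$. The letters $c,C$ denote positive constants that depend only on $\xi$.

The separation $\mathbf R$ and relative velocity $\mathbf V$ of a pair form a diffusion process with generator

$$
\mathcal G=\mathbf V\cdot\nabla_R-\mathbf V\cdot\nabla_V+D(\mathbf R):\nabla_V\nabla_V,\qquad
D(\mathbf R)=\int_{q>1/L}\frac{P(\mathbf q)}{q^{3+\xi}}\,(1-\cos\mathbf q\cdot\mathbf R)\,d^3q. \tag{2.2}
$$

The tensor $D$ is isotropic and divergence-free. Rescaling $q$ by $R$ shows that its eigenvalues are comparable to $d(R)=\min(R,L)^\xi$ and that $|\nabla D|\le C\,d(R)/R$.

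Initially the particles have uniform density $\bar n$ and independent velocities drawn from the stationary Maxwellian. Each component of $\mathbf V$ then has variance $\sigma^2=8\pi L^\xi/(3\xi)$. Let $p(t,\mathbf R,\mathbf V)$ be the density of pairs divided by $\bar n^2$. The correlation function of $n/\bar n-1$ and its spectrum are given by

$$
\Phi(t,R)=\int p\,d^3V-1=\int_0^\infty E_n(t,k)\,\frac{\sin kR}{kR}\,dk. \tag{2.3}
$$

We use the following standard convergence theorem [14]. If the drifts, diffusion matrices and jump rates of Markov processes converge locally uniformly to continuous limits whose martingale problem is well posed, then the processes converge in law. The martingale problem of a stochastic differential equation with Lipschitz coefficients is well posed.

The roughness of $\mathbf u$ causes no ambiguity in $p$. For $R\neq0$ the tensor $D$ is smooth and positive definite, so the diffusion is unique until $R$ vanishes. The maximum principle gives $p\le e^{3t}\max p(0,\cdot)$. The total time spent by pairs in $\{R<\delta,\ V<V_0\}$ up to time $t$ is therefore $O(\delta^3)$. A pair that crosses this set to $R=0$ spends at least $\delta/V_0$ in it, so almost no pair reaches $R=0$. Thus $p$ is the limit, at fixed $t$, of the solutions with a viscous cutoff and a Brownian force, in whichever order these are removed.

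### B. Qualitative analysis

The estimates in this subsection are heuristic and are not used in the proof.

*1. Time scales.* Eddies of size $\ell\ll1$ change the relative velocity of a pair by $v_\ell^2\sim\ell^\xi\tau_\ell$ during the crossing time $\tau_\ell\sim\ell/v_\ell$. Hence $v_\ell\sim\ell^{\,b}$ and $\tau_\ell\sim\ell^{\,\theta}$, where

$$
b=\frac{1+\xi}{3},\qquad \theta=1-b=\frac{2-\xi}{3},\qquad 2b=\xi+\theta. \tag{2.4}
$$

In Ref. [3], a Kolmogorov eddy with velocity $u_\ell\propto\ell^{1/3}$ is swept past a particle in a time proportional to $\ell$. It therefore acts as a white noise with $\xi=5/3$. For this value $v_\ell\propto\ell^{8/9}$ and $\tau_\ell\propto\ell^{1/9}$, which are the scalings found in Ref. [3] by resummation.

*2. Effect of the cascade.* Friction contracts phase-space volume at the rate 3. It amplifies at this rate the mean square of the distribution function,

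$$
\Pi(t)=p(t,\mathbf 0,\mathbf 0).
$$

In a steady state a flux $3\Pi$ must be carried to small scales, so a part $\Pi\tau_\ell$ resides at the scale $\ell$. Integration over velocities adds independent contributions from cells of volume $v_\ell^3$. The density variance at this scale is then

$$
\Pi\,\tau_\ell\, v_\ell^3\sim\Pi\,\ell^{\,\zeta},\qquad \zeta=\frac{5+2\xi}{3}. \tag{2.5}
$$

*3. Effect of direct forcing.* Small eddies also act on the smooth part of the distribution function. For a potential force, linear response gives a density variance $\propto\ell^{1+\xi}$, which exceeds (2.5) for every $\xi<2$. A constant flux alone therefore does not fix the density spectrum. Incompressibility cancels this term at first order. Section IV A shows that the cancellation survives in the full dynamics.

### C. Main result

For every $0<\xi<2$ and $L\ge1$ the following statements hold.

- **(i)** The functions $E_n(t,k)$ and $\Pi(t)$ increase with $t$ to limits $E_n(k)$ and $\Pi$, and $c\le\Pi\le C$.
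- **(ii)** There is a constant $0<A_\xi<\infty$, depending only on $\xi$, such that
$$
E_n(k)=A_\xi\,\Pi\;k^{-(8+2\xi)/3}\,[1+o(1)],\qquad k\to\infty, \tag{2.6}
$$
where $o(1)$ is uniform in $L$.
- **(iii)** At all times $\Phi(t,0)\le C$.

## III. The cascade in phase space

### A. Random walks in Fourier space

Let $z=(\mathbf k,\mathbf s)$ and

$$
F_t(z)=(2\pi)^{-3}\int e^{-i\mathbf k\cdot\mathbf R-i\mathbf s\cdot\mathbf V}\,p\;d^3R\,d^3V .
$$

Define

$$
\mathcal L_\pm=\pm(\mathbf k-\gamma\mathbf s)\cdot\nabla_s+\mathcal A,\qquad
\mathcal A\varphi=\int w(\mathbf q,\mathbf s)\,[\varphi(\mathbf k+\mathbf q,\mathbf s)-\varphi(\mathbf k,\mathbf s)]\,d^3q, \tag{3.1}
$$

with $w=|\mathbf s\times\mathbf q|^2q^{-5-\xi}\,\mathbf 1_{q>q_0}$. The Fokker–Planck equation for $p$ becomes $\partial_tF=\mathcal L_+F$, with $\gamma=1$ and $q_0=1/L$.

The operators $\mathcal L_+$ and $\mathcal L_-$ generate a *backward* and a *forward* walk $Z_t=(\mathbf k_t,\mathbf s_t)$, in which $\mathbf s$ drifts and $\mathbf k$ jumps. A walk that escapes to infinity in finite time is removed. This description of anomalous dissipation was used for shell models in Ref. [15]. We write $\mathbb E^\pm_z$ for averages over the walks, $P^\pm_t$ for their transition operators, and $G_\pm=\int_0^\infty P_t^\pm\,dt$. Reversing each path with a given number of jumps gives

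$$
\int\varphi_1\,P_t^+\varphi_2\,dz=e^{3\gamma t}\int\varphi_2\,P_t^-\varphi_1\,dz . \tag{3.2}
$$

The initial condition is $F_0=\delta(\mathbf k)M(s)$ with $M=e^{-\sigma^2s^2/2}$. Since $\int w\,d^3q=\sigma^2s^2$, we have $\mathcal L_+F_0=w(\mathbf k,\mathbf s)M(s)$. Therefore

$$
F_t=F_0+F^c_t,\qquad F_t^c(z)=\mathbb E_z^+\int_0^t w(\mathbf k_{t'},\mathbf s_{t'})\,M(s_{t'})\,dt', \tag{3.3}
$$

and $E_n(t,k)=4\pi k^2F_t^c(\mathbf k,\mathbf 0)$.

To justify the removal of escaped walks, replace the modes with $q>1/\eta$ by independent Brownian forces of the same total intensity. This removes the walk at its first jump longer than $1/\eta$. A walk with bounded jumps has finite second moments and does not escape, so the Feynman–Kac formula applies. The result increases to (3.3) as $\eta\to0$, and by Sec. II A this limit is the transform of $p$.

Equation (3.3) shows that $F_t$ is a positive measure that increases with $t$. It is isotropic, that is, invariant under joint rotations of $\mathbf k$ and $\mathbf s$. By (3.2), $F_{t+t'}=e^{3t'}F_tP^-_{t'}$, so the total mass $\|F_t\|$ is finite. Positivity and monotonicity now give

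$$
p\le\Pi(t)=(2\pi)^{-3}\|F_t\|,\qquad F_t\le3F_tG_- . \tag{3.4}
$$

Divide $\mathbf k$ by $K$, $\mathbf s$ by $K^b$ and $t$ by $K^{-\theta}$. This turns the walks into those with

$$
\gamma=K^{-\theta},\qquad q_0=1/(KL)\le1/K,
$$

which we call $K$-walks. The size of $z$ is measured by $\rho(z)=\max(k,s^{1/b})$. A bound proved at unit scale for all $K\ge K_0$ applies, after rescaling, to any $K$-walk at every scale $r\ge K_0/K$. The constant $K_0$ will depend only on $\xi$, with $K_0^{-\theta}\le1/16$.

### B. The cascade time

We show that for both $K$-walks, all $z$ and all $r\ge K_0/K$,

$$
G_\pm(z,\{\rho\ge r\})\le C\,[\max(r,\rho(z))]^{-\theta}, \tag{3.5}
$$

$$
\mathrm{Prob}_z(\text{the walk ever enters }\{\rho\le r\})\le C\,[r/\rho(z)]^{\theta}. \tag{3.6}
$$

It suffices to take $r=1$. The test function combines a negative power of $k$, as for tracers [13], with a cross term of the kind used in hypocoercivity [16].

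For $q_0=0$ the operator $\mathcal A$ is multiplication in $\mathbf R$-space by $-cR^\xi[(2+\xi)s^2-\xi(\mathbf s\cdot\hat{\mathbf R})^2]$, and $k^{-\theta}$ is the transform of $cR^{\theta-3}$. The transform of $R^{2b-3}\hat R_\alpha\hat R_\beta$ equals that of $R^{2b-3}$ multiplied by $(\delta_{\alpha\beta}-2b\hat k_\alpha\hat k_\beta)/(3-2b)$. Since $3-2b>1$,

$$
\mathcal A\,k^{-\theta}=-c\,k^{-2b}\Big[(2+\xi)s^2-\xi\,\frac{s^2-2b(\mathbf s\cdot\hat{\mathbf k})^2}{3-2b}\Big]\le-2c\,s^2k^{-2b}. \tag{3.7}
$$

Deleting the jumps shorter than $q_0$ changes this by $O(s^2k^{-2b}(q_0/k)^{2-\xi})$. The bound thus persists, with a smaller constant, for $k\ge Cq_0$.

For small $\epsilon$ put $\lambda=\epsilon s^{1/b}$, $\tilde\rho=\max(k,\lambda)$ and $y=s\tilde\rho^{-b}\le\epsilon^{-b}$. For $\mathcal L_\pm$ take

$$
\psi=\psi_0\mp\delta\,\psi_1,\qquad \psi_0=\tilde\rho^{-\theta},\qquad \psi_1=\frac{\mathbf k\cdot\mathbf s}{k^2+\lambda^2},
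$$

with $0<\delta\le\epsilon^b/2$, so that $|\delta\psi_1|\le\psi_0/2$. Four estimates hold wherever $\tilde\rho\ge Cq_0$.

1. $\mathcal A\psi_0\le-cy^2$. For $k\ge\lambda$ this follows from (3.7), because $\psi_0\le k^{-\theta}$ with equality at the current point. For $k<\lambda$ the function $\psi_0$ is at its maximum in $\mathbf k$, and jumps longer than $3\lambda$ lower it by a fixed fraction.
2. $|\mathbf k\cdot\nabla_s\psi_0|\le C\epsilon^{3b}y^2$. The left side vanishes for $k>\lambda$. For $k\le\lambda$ it is at most $C\epsilon^b$, and there $y=\epsilon^{-b}$.
3. $\mathbf k\cdot\nabla_s\psi_1\ge1-C\lambda^2/\tilde\rho^2\ge1-Cy^2$, by differentiation.
4. $|\mathcal A\psi_1|\le Cs^3\tilde\rho^{-1-\xi}=Cy^3$. For $q<\tilde\rho/2$ use the symmetry of $w$ and $|\nabla_k\nabla_k\psi_1|\le Cs\tilde\rho^{-3}$. For longer jumps use $|\psi_1|\le s/\tilde\rho\le s/k$.

Adding them and the friction term, we find

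$$
\mathcal L_\pm\psi\le-\delta-(c-C\epsilon^{3b}-C\delta\epsilon^{-b})\,y^2+C\gamma\tilde\rho^{-\theta}.
$$

Fix $\epsilon$, and then $\delta$, so that the bracket is positive. Now $\psi$ is comparable to $\rho^{-\theta}$. Let $\psi_*$ be a constant that exceeds $\psi$ on $\{\rho\ge1\}$. The set $\{\psi<\psi_*\}$ is bounded away from the origin, so $\mathcal L_\pm\psi\le-\delta/2$ on it if $K_0$ is large. Outside this set $\min(\psi,\psi_*)$ is at its maximum. Hence

$$
\mathcal L_\pm\min(\psi,\psi_*)\le-\tfrac12\delta\,\mathbf 1_{\rho\ge1}
$$

everywhere. Dynkin's formula gives (3.5), and optional stopping gives (3.6).

Combining (3.4) and (3.5) in the original variables, we obtain

$$
F_t(\{\rho\ge r\})\le Cr^{-\theta}\|F_t\|,\qquad r\ge K_0. \tag{3.8}
$$

### C. Bounds on the flux

By (3.8), half of the mass of $F_t$ lies in a fixed bounded set. Parseval's identity then gives $\Pi(t)\le C\int e^{-R^2-V^2}p$, where integrals of $p$ are over $\mathbf R$ and $\mathbf V$. Put $\mathbf Y=\mathbf R+\mathbf V$. Since $p\le\Pi(t)$, regions of very small $R$ or very large $Y$ contribute at most $\Pi(t)/2$ to the right side. Thus there is $a_0\ge1$ such that

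$$
\int_{Y<a}\min(R,1)^\xi\,p\;\ge\;c\,\Pi(t)\qquad(a\ge a_0). \tag{3.9}
$$

We bound the left side using the fact that $\mathbf Y$ has no drift. In the variables $(\mathbf Y,\mathbf V)$,

$$
\mathcal G=-\mathbf V\cdot\nabla_V+D(\mathbf R):(\nabla_Y+\nabla_V)(\nabla_Y+\nabla_V).
$$

Until $a$ is fixed, constants do not depend on it.

*Large velocities.* Let $m=28/(2-\xi)$, $Q^2=a^2+Y^2+V^2$ and $\Psi=V^mQ^{2-m}$. Then $\mathbf V\cdot\nabla_V\Psi\ge2\Psi$, and the diffusion term is at most $CQ^{\xi}V^{m-2}Q^{2-m}$. Young's inequality gives

$$
\mathcal G\Psi\le-\Psi+CQ^{-12},\qquad\text{and}\qquad\int Q^{-12}p\le Ca^{-6}\,\Pi(t). \tag{3.10}
$$

*Large separations.* Let $\kappa=5/m$, and let $D_\parallel$ be the longitudinal eigenvalue of $D$. Define $\phi(Y)>0$ by $\phi(\infty)=0$ and

$$
\phi'=-\frac{Y}{a^3D_\parallel(a)}\quad(Y\le a),\qquad \phi'=-\frac{2-(a/Y)^\kappa}{Y^2D_\parallel(Y)}\quad(Y\ge a).
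$$

For $Y<a$ we have $\mathcal G\phi=-\operatorname{tr}D(\mathbf R)/[a^3D_\parallel(a)]$. For $Y>a$, incompressibility gives

$$
D(\mathbf Y):\nabla\nabla\phi=Y^{-2}(Y^2D_\parallel\phi')'\le-\kappa Y^{-3-\kappa},
$$

and $|\nabla\nabla\phi|\le C/[Y^3d(Y)]$. For $V\le Y/2$, replacing $D(\mathbf Y)$ by $D(\mathbf R)$ adds at most $CV/Y^4$. Hence $\mathcal G\phi\le0$ if $V\le c_1Y^{1-\kappa}$ with $c_1$ small. If $c_1Y^{1-\kappa}<V\le Y$, then $\mathcal G\phi\le CY^{-3}\le C\Psi$. If $V>Y$, then $\mathcal G\phi\le CV^2\le C\Psi$. Altogether,

$$
\mathcal G\phi\le-c\,a^{-5}\min(R,1)^\xi\,\mathbf 1_{Y<a}+C\Psi . \tag{3.11}
$$

*Upper bound.* Take $\Lambda>L+a$ and a smooth nonincreasing function $\chi(Y/\Lambda)$, equal to 1 for $Y\le\Lambda$ and to $(\Lambda/Y)^3$ for $Y\ge2\Lambda$. For $Y\ge L+a$, both $\phi$ and $Y|\phi'|$ are comparable to $L^{-\xi}/Y$. Therefore $\mathcal G(\chi\phi)\le\chi\,\mathcal G\phi+\mu\chi\phi$ with $\mu=CL^\xi/\Lambda^2$.

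Let $X=\chi\phi+C_1\Psi\ge0$, with $C_1$ large enough to absorb the last term of (3.11). Apply Dynkin's formula to $e^{-\mu t}X$ and use (3.9)–(3.11). For every $t_1$,

$$
(ca^{-5}-Ca^{-6})\int_0^{t_1}\mu e^{-\mu t}\,\Pi(t)\,dt\le\mu\int X\,p(0,\cdot).
$$

Fix $a$, depending only on $\xi$, so that the first factor is positive. Let $t_1\to\infty$ and then $\Lambda\to\infty$. We have $\int\Psi\, p(0,\cdot)<\infty$, and $\int\chi\phi\,d^3Y\le CL^{-\xi}\Lambda^2$ for large $\Lambda$. The right side is thus at most $C$ in the limit. Since $\Pi(t)$ increases, $\Pi\le C$.

*Lower bound.* With $a$ fixed, $e^{-R^2}\le C(\Psi+Q^{-12})$. Indeed, $\Psi\ge c$ if $V\ge\max(R,1)$, and $Q\le C(1+R)$ otherwise. Equation (3.10) and the positivity of $E_n$ give

$$
\pi^{3/2}\le\lim_{t\to\infty}\int e^{-R^2}p\le C\,\Pi . \tag{3.12}
$$

This proves (i). The limit $F=F_0+F^c$ has mass $(2\pi)^3\Pi$. By monotone convergence $F=e^{3t}FP_t^-$, so that

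$$
F=3FG_- . \tag{3.13}
$$

### D. Loss of memory of the large scales

Define

$$
\Omega=\{k<6,\ s<4\},\qquad B=\{3<s<4,\ |\hat{\mathbf s}\times\mathbf k|>7,\ k<8\}.
$$

Start the forward $K$-walk, with $K\ge K_0$, at a point with $0<\rho\le1$. Let $Z_\Omega$ be its position on leaving $\Omega$. We show that for large $\Lambda$ and every isotropic $\varphi\ge0$,

$$
\mathrm{Prob}(\rho(Z_\Omega)>\Lambda)\le C\Lambda^{-\xi},\qquad \mathbb E\,\varphi(Z_\Omega)\ge c\int_B\varphi\,dz. \tag{3.14}
$$

The walk leaves $\Omega$ almost surely. Otherwise it makes no jump longer than 12, so $\int s^2dt<\infty$ and it makes finitely many jumps. After the last jump, convergence of this integral forces $z=0$, which has probability zero.

Jump lengths have a tail $\propto q^{-\xi}$ in every state, and the first jump longer than 12 ends the stay in $\Omega$. This gives the first bound in (3.14).

Next, the walk leaves through $s=4$ with probability at least $c$. Wait until $k\ge1$ or $s=4$. Any jump longer than 2 ends the wait, so $k\le5$ at that moment with probability at least $1-2^{-\xi}$. If $k\ge1$ and $\mathbf k$ then stays within $1/4$ of its value, $\mathbf s$ advances in a fixed direction at speed at least $1/2$. It reaches $s=4$ within time 16. To bound the probability of this event, forbid jumps longer than a small fixed $q_1$, which costs a factor no smaller than $\exp(-Cq_1^{-\xi})$. Without these jumps $\mathbf k$ is a martingale with variance at most $Cq_1^{2-\xi}$, and Doob's inequality applies.

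A walk that leaves through $s=4$ spends a time at least $ds/7$ in each layer $ds$ between 3 and 4. From every point of such a layer in $\Omega$, the jump rate density $w$ into $B$ is at least $c$. Integrating this rate over time gives the second bound in (3.14). The same argument proves that bound for the backward walk started at $(\mathbf e,\mathbf 0)$, where $|\mathbf e|=1$.

We now iterate (3.14) over scales, following the method of Ref. [17]. Let $U=G_-g$, where $g\ge0$ is bounded, isotropic and zero for $\rho<r_0$. Let $\omega_j$ be the oscillation of $U$ on $\{0<\rho\le r_0\Lambda^{-j}\}$, with $\Lambda\ge64$. Suppose that $j\ge1$ and $r_0\Lambda^{-j}\ge K_0/K$. On this set $U$ equals its mean value at the exit from the rescaled $\Omega$. By (3.14), the exit laws from any two starting points, averaged over rotations, share a part of mass $c$. Hence

$$
\omega_j\le(1-c)\,\omega_{j-1}+C\sum_{i\ge1}\Lambda^{-i\xi}\,\omega_{j-i-1}.
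$$

Choose $\Lambda$ large, and then $\alpha>0$ small, so that $(1-c)\Lambda^\alpha+C\sum_{i\ge1}\Lambda^{(i+1)\alpha-i\xi}\le1$. The bound $\omega_j\le\Lambda^{-\alpha j}\sup U$ is trivial for $j\le0$ and follows by induction for $j\ge1$. Thus

$$
\operatorname*{osc}_{0<\rho\le r}U\le C\,(r/r_0)^\alpha\sup U,\qquad r\ge K_0/K. \tag{3.15}
$$

## IV. The second moment of the particle number density

### A. The density spectrum as an average over the cascade

The density spectrum is the value of $F^c$ on the null set $\mathbf s=0$, which integral bounds such as (3.8) do not control. Let $\nu_K$ be the probability measure $F/\|F\|$ written in the rescaled variables. We construct, for $K\ge K_0$, an isotropic function $H$ such that

$$
K^{4+\xi}F^c(K\mathbf e,\mathbf 0)=\|F\|\int H\,d\nu_K,\qquad 0\le H\le C\min(1,\rho^{2b}). \tag{4.1}
$$

Here $K^{4+\xi}=K^{3+3b}$ is the Jacobian of the rescaling. The vanishing of $H$ at the origin is the cancellation mentioned in Sec. II B.

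*1. A stopping rule.* Start the backward $K$-walk at $(\mathbf e,\mathbf 0)$. Put

$$
h=(1-t^3)_+\,(1-16|\mathbf k-\mathbf e|^2),\qquad \epsilon=\max(q_0,\epsilon_0h^N),\qquad N=\max(1,1/\xi),
$$

with $\epsilon_0$ small. Let $T$ be the time of the first jump longer than the current value of $\epsilon$.

Earlier jumps occur only for $t<1$ and change $h$ by less than half. Hence $|\mathbf k_t-\mathbf e|<1/4$ for $t<T$. The vector $\mathbf s_t=\int_0^te^{-\gamma(t-t')}\mathbf k_{t'}dt'$ lies in the cone spanned by this ball, so $\hat{\mathbf s}\cdot\hat{\mathbf k}\ge7/8$. The radial speed therefore satisfies

$$
\dot s\ge\tfrac12\quad(t\le1),\qquad \dot s\ge\tfrac12e^{-\gamma t}\quad(t>1). \tag{4.2}
$$

For the second inequality we used that $\mathbf k$ is constant after $t=1$, so that $\dot{\mathbf s}_t=e^{-\gamma(t-1)}(\mathbf k-\gamma\mathbf s_1)$. In particular $s\ge\frac12\min(t,1)$, and $T$ is finite almost surely.

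The walk is stopped at the rate $\Gamma=(8\pi/3\xi)\,s^2\epsilon^{-\xi}\ge4s^2$. Consider the mean rate of growth of $\epsilon^{-21}$. Where $\epsilon=q_0$, this function is at its maximum and cannot grow. Elsewhere, Taylor's formula bounds the relative contribution of the short jumps by $Cs^2\epsilon^{2-\xi}h^{-2}\le C\epsilon_0^2\Gamma$. Since $|\partial_th|\le12s^2$, the explicit time dependence contributes at most $Cs^2/h\le C\epsilon_0^\xi\Gamma$.

Fix $\epsilon_0$ so that these two terms sum to at most $\Gamma/2$. Then $\epsilon^{-21}\exp(2\int_0^ts^2dt')\,\mathbf 1_{t<T}$ is a supermartingale. Let $t_s$ be the time at which $|\mathbf s_t|=s$. Optional stopping gives

$$
\mathbb E\,[\,\epsilon^{-21}e^{t_s/2};\ t_s<T\,]\le C. \tag{4.3}
$$

Here and below, the quantities in such averages are taken at the time $t_s$.

*2. The kernel.* For isotropic $\varphi\ge0$,

$$
\mathbb E\,\varphi(Z_T)=\mathbb E\int_0^Tdt\int_{|\mathbf k'-\mathbf k_t|>\epsilon}w(\mathbf k'-\mathbf k_t,\mathbf s_t)\,\varphi(\mathbf k',\mathbf s_t)\,d^3k'=\int H\varphi\,dz . \tag{4.4}
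$$

The last step changes the integration variable from $t$ to $s$, which (4.2) permits. It gives

$$
H(\mathbf k',\mathbf s)=\frac1{4\pi}\,\mathbb E\Big[\frac{|\hat{\mathbf s}\times\mathbf q|^2}{q^{5+\xi}\,\dot s}\,\mathbf 1_{q>\epsilon};\ t_s<T\Big],\qquad \mathbf q=\mathbf k'-\mathsf O\,\mathbf k_{t_s}, \tag{4.5}
$$

where $\mathsf O$ is a uniformly random rotation taking $\mathbf s_{t_s}$ to $\mathbf s$.

Apply the Markov property at $T$ to (3.3) with $t=\infty$. The part of the integral after $T$ is (4.4) with $\varphi=F^c$. The part before $T$ is the middle expression of (4.4) with $\varphi=F_0$, because $k_t>3/4>\epsilon$. Their sum is the identity in (4.1).

*3. Effect of incompressibility.* Equations (4.2), (4.3) and (4.5) give $H\le C$, and also

$$
H(\mathbf k',\mathbf s)\le Ck'^2+C\,\mathbb E\,[\,\epsilon^{-7}e^{\gamma t_s}\,|\hat{\mathbf s}\times\mathbf k|^2;\ t_s<T\,]. \tag{4.6}
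$$

The vector $\mathbf J=\mathbf s\times\mathbf k$ starts at zero and obeys $\dot{\mathbf J}=-\gamma\mathbf J$ between jumps. The short jumps are symmetric and raise the mean of $J^2$ at a rate at most $Cs^4$. For $s\le1/2$ we have $\min(t_s,T)\le2s$, so $\mathbb E[J^2;\,t_s<T]\le Cs^5$. Since $k\le5/4$, it follows that

$$
\mathbb E\,[\,|\hat{\mathbf s}\times\mathbf k|^3;\ t_s<T\,]\le Cs^3 .
$$

Hölder's inequality with exponents 3 and $3/2$, together with (4.3), bounds the last term of (4.6) by $Cs^2$. Thus $H(z)\le C\min(1,k^2+s^2)$, which completes the proof of (4.1).

### B. Asymptotics of the spectrum

For a probability measure $\nu$ let $I_K(\nu)=\int H\,d(\nu G_-)$, computed with the $K$-walk. After rescaling, (3.13) reads $\nu_K=3\gamma\,\nu_KG_-$. Equation (4.1) then gives

$$
E_n(K)=96\pi^4\,\Pi\,K^{-(8+2\xi)/3}\,I_K(\nu_K). \tag{4.7}
$$

It remains to show that $I_K(\nu_K)$ has a finite positive limit as $K\to\infty$, the same for every choice of $L=L(K)\ge1$.

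*1. Replacement of the source.* Fix $0<r<r_0<1/2$ and a smooth isotropic probability density $\beta$ supported in $\{r/2<\rho<r\}$. We compare $I_K(\nu_K)$ with $I_K(\beta)$ by splitting the integral of $H$ into three regions.

- *The region $\rho<K_0/K$.* Its contribution to $I_K(\nu_K)$ is at most $CK^{-2b}/\gamma=CK^{-\xi}$. Its contribution to $I_K(\beta)$ also tends to zero. Indeed, by (3.2) and (3.5), $\beta G_-$ has a density at most $G_+\beta\le C_\beta$, where $C_\beta$ does not depend on $K$ or $L$.
- *The region $K_0/K\le\rho<r_0$.* Summing (3.5) and (4.1) over dyadic shells bounds its contribution by $Cr_0^{2b-\theta}=Cr_0^\xi$, for either measure.
- *The region $\rho\ge r_0$.* Its contribution is $\int U\,d\nu$ with $U=G_-(H\mathbf 1_{\rho\ge r_0})\le Cr_0^{-\theta}$. By (3.8), $\nu_K(0<\rho\le r)\to1$, so (3.15) controls the difference between the two measures.

Therefore

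$$
\limsup_{K\to\infty}\,|I_K(\nu_K)-I_K(\beta)|\le Cr_0^\xi+Cr_0^{-\theta}(r/r_0)^\alpha . \tag{4.8}
$$

The right side can be made arbitrarily small. It thus suffices to prove that $I_K(\beta)$ has a finite limit, independent of $L(K)$, for each $\beta$.

*2. The scaling limit.* By (3.2) and (4.4),

$$
I_K(\beta)=\mathbb E^+_{(\mathbf e,\mathbf 0)}\int_T^\infty e^{-3\gamma(t-T)}\beta(Z_t)\,dt , \tag{4.9}
$$

and $\beta(Z_t)=0$ for $t<T$. By (3.5), the mean exit time from $\{1/\Lambda<\rho<\Lambda\}$ is at most $C\Lambda^\theta$. By (3.5) and (3.6), the times after this exit contribute at most $C_\beta\Lambda^{-\theta}$ to (4.9). The remaining times after $t_1$ contribute at most $C_\beta\Lambda^\theta/t_1$. Up to an arbitrarily small error, (4.9) is therefore the mean of

$$
\int_0^{t_1}\beta(Z_t)\,\chi_0\Big(\sup_{t'\le t}\rho(Z_{t'})/\Lambda\Big)\,dt,
$$

where $\chi_0$ is a continuous cutoff, equal to 1 on $[0,1]$ and to 0 beyond 2. This is a bounded continuous functional of the path. It involves the generator only on a bounded set.

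As $K\to\infty$, the parameters $\gamma$ and $q_0$ tend to zero uniformly in $L$. The limit of $\mathcal L_+$ is the generator of

$$
d\mathbf s=\mathbf k\,dt,\qquad d\mathbf k=s^{2/\xi}\sum_{j=1,2}\chi_j(\hat{\mathbf s})\,\mathsf O_j(\hat{\mathbf s})\,d\mathbf X_j . \tag{4.10}
$$

Here the $\mathbf X_j$ are independent symmetric stable processes with jump measure $|\mathbf e\times\mathbf q|^2q^{-5-\xi}d^3q$. The smooth functions $\chi_j\ge0$ satisfy $\chi_1^\xi+\chi_2^\xi=1$, and each vanishes near one pole of the sphere. Away from that pole, $\mathsf O_j(\hat{\mathbf s})$ is a smooth choice of rotation taking $\mathbf e$ to $\hat{\mathbf s}$.

Since $2/\xi>1$, the coefficients of (4.10) are locally Lipschitz. After a smooth cutoff of the jump rates at large $s$, the convergence theorem of Sec. II A applies. Hence $I_K(\beta)$ converges. By (4.8), $I_K(\nu_K)$ converges to a finite limit $I_\infty$ that depends only on $\xi$.

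*3. Positivity.* By (3.3), $F^c$ is at least its mean value at any stopping time of the backward walk. The bound (3.14) for that walk gives

$$
K^{4+\xi}F^c(K\mathbf e,\mathbf 0)\ge c\,\|F\|\,\nu_K(B)=3c\,\gamma\,\|F\|\,(\nu_KG_-)(B).
$$

A forward walk started in a fixed closed ball inside $B$ stays in $B$ for a mean time at least $c$. This follows from Dynkin's formula for a smooth bump function, on which $\mathcal L_-$ is uniformly bounded. The bound (3.14) for the forward walk then gives $G_-(z,B)\ge c$ for $0<\rho(z)\le1$. Since $\nu_K$ concentrates on this set, $I_\infty>0$. This proves (ii), with $A_\xi=96\pi^4I_\infty$.

Finally, $\Phi(t,0)\le\int_0^\infty E_n(k)\,dk$. The contribution of large $k$ is bounded by (i) and (ii). That of any fixed interval of $k$ is bounded by (3.12) and Parseval's identity. This proves (iii).

## V. Discussion

The law (2.6) determines the pair correlation near contact. Substitution into (2.3) gives, in the steady state and as $R\to0$,

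$$
\Phi(0)-\Phi(R)\simeq
\begin{cases}
A_\xi\Pi\,R^{\zeta}\displaystyle\int_0^\infty\Big(1-\frac{\sin x}{x}\Big)\frac{dx}{x^{1+\zeta}}, & \xi<1/2,\\[2mm]
\frac16A_\xi\Pi\,R^2\ln(1/R), & \xi=1/2,\\[2mm]
\frac16R^2\displaystyle\int_0^\infty k^2E_n(k)\,dk, & \xi>1/2.
\end{cases} \tag{5.1}
$$

The concentration has mean-square derivatives of every order below $(5+2\xi)/6$, and not of that order. For $\xi>1/2$ it is thus differentiable in mean square, although the carrier flow is not.

For $\xi=5/3$ the model has the same velocity and time scalings as Ref. [3], and (2.6) reads

$$
E_n(k)\simeq A_{5/3}\,\Pi\,\ell_*\,(k\ell_*)^{-34/9}.
$$

In this model, (5.1) takes the place of the law $R^{-\lambda}$, and no compressibility parameter remains to be chosen. The second moment saturates at the level $\bar n^2$, up to a constant, without collisions or back-reaction on the gas. Friction does amplify the mean square of the distribution function at the rate $3/\tau_p$. By (3.5), however, the cascade removes fluctuations of size $\ell$ in a time of order $\tau_p(\ell/\ell_*)^\theta$, which is shorter at small $\ell$.

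For droplets and dust, (iii) means that the clustering factor $1+\Phi(0)$ in the collision rate is bounded independently of $L$. For $\xi=5/3$, each decade of scale in the asymptotic range lowers the density variance by a factor $10^{25/9}\approx600$. Observing this range requires $\ell_*$ to be far above the Kolmogorov scale. The ratio of about 16 quoted in Ref. [3] for $10\,\mu$m fuel droplets is unlikely to be enough.

The proof has three limitations. It treats a Gaussian flow that is white in time, and the choice $\xi=5/3$ for real turbulence is a modelling assumption. The viscous scale is sent to zero before $t\to\infty$, so fractal clustering of weakly inertial particles in the viscous range is not covered. Lastly, $A_\xi$ is characterized through the process (4.10), but we have neither a closed form for it nor a rate for the remainder in (2.6).
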